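\documentclass[reprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Does the QCD Vacuum Gravitate Below a Micron? Pairs of Cold Atoms Suggest Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vacuum energy could gravitate strongly at short distances and still be absent from cosmology. Rydberg spectroscopy limits its density at separations below a micron to $(7\ \text{GeV})^4$, which leaves room for the entire QCD vacuum. Two ultracold atoms are a far more sensitive probe of the same distances. We prove that two atoms on neighboring sites of an optical lattice cannot separate if the vacuum potential between them greatly exceeds their tunneling energy. Rubidium pairs have been seen to separate with a tunneling energy of only $h\times20$ Hz. For either sign of the vacuum energy, this gives $|\rho_v|\lesssim(90\ \text{MeV})^4$ below a micron. The limit is about $4\times10^7$ times tighter than the Rydberg one and fifty times below the standard gluon-condensate contribution. Published binding energies of lithium dimers give an independent limit, with energy scales from $0.18$ GeV at $1\ \mu$m to $0.48$ GeV at $0.3\ \mu$m.
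\end{abstract}

\maketitle

\section{Introduction}

Every sector of the Standard Model contributes to the vacuum energy (VE), and in general relativity that energy curves spacetime. Write its density as $|\rho_v|=\Lambda_{\rm UV}^4$. One expects $\Lambda_{\rm UV}\sim100$ GeV from electroweak physics and $\Lambda_{\rm UV}\sim200$ MeV from the condensates of QCD. The expansion of the universe gives about $2$ meV \cite{Weinberg,Martin}.

One possible explanation is that VE gravitates over short distances and is screened or averaged away over long ones. Each range of distances is then a separate experimental question. Kundu, Pradhan and Rosenzweig \cite{KPR} reviewed the limits down to a millimeter, where $\Lambda_{\rm UV}\lesssim100$ keV, and opened the microscopic range. From the levels of potassium Rydberg atoms they found $\Lambda_{\rm UV}\lesssim7$ GeV below a micron, and they named the QCD scale as a goal for future work. Adler \cite{Adler} pointed out that such a bound applies equally to other forms of dark energy coupled to the metric. We know of no tighter limit at these distances.

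Molecular spectra have been used to constrain Yukawa forces \cite{Salumbides,Borkowski}. Cold atoms have been proposed as probes of micron-range forces \cite{Galanis} and of a cosmological term in Newtonian gravity \cite{Fuentes}. Here we apply existing data on pairs of cold atoms to the question of Ref.~\cite{KPR}.

The gain comes from two factors. The vacuum potential is proportional to the reduced mass, which is $8\times10^4$ times larger for two rubidium atoms than for a Rydberg electron. In addition, the Rydberg limit corresponds to a level shift of about $150$ kHz, while the motion of atoms in a lattice responds to energies a thousand times smaller.

We obtain $\Lambda_{\rm UV}\lesssim90$ MeV from a lattice experiment \cite{Weckesser}. We then obtain a weaker, independent limit, which extends to shorter distances, from molecular spectroscopy \cite{Zurn}. All inputs are published results.

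\section{What a Pair of Atoms Feels from VE}

Two free bodies in a vacuum of density $\rho_v$ have the relative acceleration \cite{Price,Carrera}
\begin{equation}
\ddot{\mathbf r}=H^2\mathbf r,\qquad H^2=\frac{8\pi G}{3}\rho_v ,
\label{eq:acc}
\end{equation}
with $c=1$. Negative $\rho_v$ gives $H^2<0$ and an attraction. Numerically,
\begin{equation}
|H|=3.60\times10^3\ {\rm s}^{-1}\left(\frac{\Lambda_{\rm UV}}{100\ {\rm MeV}}\right)^2 .
\label{eq:H}
\end{equation}

If $\rho_v$ is the same at all separations, Eq.~\eqref{eq:acc} is an ordinary tidal field, and cosmology limits it far better than any atom can. A microscopic limit has content of its own when $\rho_v$ depends on $r$. Reference~\cite{KPR} reads its result in this way, and so do we. The center of mass then feels no force, and the relative motion, with reduced mass $\mu$, has the potential
\begin{equation}
V(r)=-\mu\int_0^r H^2(s)\,s\,ds+\text{const}.
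\label{eq:V}
\end{equation}
For constant $\rho_v$ and $\mu=m_e$ this is the perturbation used for the Rydberg atom.

Let $F_A(s)$ be the probability that the separation is less than $s$ in a state $A$. Averaging Eq.~\eqref{eq:V} gives, for any two states,
\begin{equation}
\langle V\rangle_A-\langle V\rangle_B=\mu\int_0^\infty H^2(s)\,s\,[F_A(s)-F_B(s)]\,ds .
\label{eq:shift}
\end{equation}

We make two assumptions. First, $\rho_v(r)$ may have either sign but does not change sign. Second, Eq.~\eqref{eq:V} describes a pair whenever no third body lies within about $2\ \mu$m.

The restriction to isolated pairs matters. For $N$ bodies of total mass $M$, the internal tidal energy is $-(H^2/2M)\sum_{i<j}m_im_jr_{ij}^2$, which is not a sum of isolated-pair potentials. Force limits obtained with solids or dense gases therefore cannot be carried over without a many-body model, and we do not use them.

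Each measurement below bounds an average $\bar\rho(R)$ of $\rho_v$ over $r<R$, taken with a positive weight. If $\rho_v$ is constant below $R$, then $\bar\rho(R)$ is that constant. If $|\rho_v|$ falls with distance, then $|\rho_v(R)|\le|\bar\rho(R)|$.

\section{Brief Overview of the Experiments}

Weckesser \emph{et al.} \cite{Weckesser} placed two $^{87}$Rb atoms on neighboring sites of a one-dimensional chain with spacing $d=0.752\ \mu$m. They switched on tunneling with $J/h=17$--$20$ Hz and later imaged both atoms. The on-site energy was $U/h=225$ Hz. Other chains were at least three sites, or $2.26\ \mu$m, away. Site-to-site disorder was compensated, and the residual tilt along the chain was $2(2)$ Hz per site.

Their purpose was to study an artificial interaction $V_d$ between neighboring sites, produced by Rydberg dressing. They used $V_d/J=0$, $1.0$, $2.0$, $3.3$ and $4.9$. For $V_d=0$ the atoms spread independently at the full ballistic speed. The measured correlations show strong antibunching, with the atoms moving to opposite sides, in agreement with exact diagonalization (their Fig.~2). For $V_d\ge2J$ a bound pair appears. The undressed run is thus a search for any other force between the atoms, and the dressed runs show that the apparatus detects such a force.

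Z\"urn \emph{et al.} \cite{Zurn} dissociated weakly bound $^6$Li$_2$ molecules with radio waves, at densities of at most $10^9\ {\rm cm}^{-3}$. They resolved the radial trap levels of the fragments and measured four binding energies to $50$ Hz or better. They then fitted a coupled-channel model with two free parameters. Table~\ref{tab:li} lists the measured and fitted values.

\section{Vacuum-Induced Binding of a Lattice Pair}

The kinetic energy in a lattice band is bounded above as well as below. A strong interaction of either sign therefore holds two atoms together, since they have no way to absorb the change in potential energy \cite{Winkler,Valiente}. We need a quantitative form of this fact that does not depend on the unknown shape of $V(r)$.

\subsection{An inequality}

Let $\Pi_n$ project onto configurations in which the atoms are $n$ sites apart, and let $v_n$ be their interaction energy. The lowest-band Hamiltonian is
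\begin{equation}
\mathcal H=T+\sum_{n\ge0}(v_n-v_1)\,\Pi_n+D .
\end{equation}
Here $T$ is hopping with amplitude $J$, and $D$ is the residual one-body potential, measured from its value in the initial configuration. The on-site energy $v_0$ includes $U$ and may take any value. Suppose that the differences $v_n-v_1$ with $n\ge2$ share one sign and have magnitude at least $W$.

The atoms start on adjacent sites, so $\langle\mathcal H\rangle=0$. Acting on this state, $\mathcal H$ produces two separated configurations with amplitude $-J$ and two doubly occupied ones with amplitude $-\sqrt2J$. Both moments of the energy are conserved, so at all times
\begin{equation}
\langle\psi|\mathcal H|\psi\rangle=0,\qquad \|\mathcal H\psi\|=\sqrt6\,J .
\label{eq:moments}
\end{equation}

Define $Q=\sum_{n\ge2}\Pi_n$ and $a_n=\|\Pi_n\psi\|$. Then $q=\langle Q\rangle=\sum_{n\ge2}a_n^2$ is the probability that the pair has separated. We have the identity
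\begin{equation}
\sum_{n\ge2}(v_n-v_1)a_n^2=\langle Q\mathcal H\rangle-\langle QT\rangle-\langle QD\rangle .
\label{eq:id}
\end{equation}
Its left side has magnitude at least $Wq$. We bound the three terms on the right in turn.

By Eq.~\eqref{eq:moments}, $\langle Q\mathcal H\rangle=\langle(Q-q)\mathcal H\rangle$. Since $\|(Q-q)\psi\|^2=q(1-q)$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\langle Q\mathcal H\rangle|\le J\sqrt{6q(1-q)} .
\end{equation}

Hopping changes $n$ by one. For $n\ge1$ the separation can grow by a step of either atom, so $\|\Pi_{n+1}T\Pi_n\|\le2J$. Hence
\begin{align}
|\langle QT\rangle|&\le2J\Big(a_1a_2+2\sum_{n\ge2}a_na_{n+1}\Big)\nonumber\\
&\le2J\,(a_1a_2-a_2^2+2q)\le\tfrac12J\,(1+7q),
\end{align}
where the last step uses $a_1a_2-a_2^2\le a_1^2/4\le(1-q)/4$.

Finally, $|\langle QD\rangle|\le q\bar D$, where $\bar D$ is the mean of $|D|$ over the separated pairs. Dividing Eq.~\eqref{eq:id} by $q$ gives
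\begin{equation}
W\le J\left[\sqrt{\frac{6(1-q)}{q}}+\frac72+\frac1{2q}\right]+\bar D .
\label{eq:ineq}
\end{equation}

This holds at every time, for both signs of the interaction, and for any chain length. It involves no expansion in $V$. The bracket decreases with $q$ and equals $6.95$ at $q=1/2$.

\subsection{The vacuum contribution}

Ordinary forces between undressed atoms on different sites are below $1$ Hz. For $n\ge1$ we may therefore take $v_n=\langle V\rangle_n$.

We describe the relative position by a Gaussian centered at distance $nd$, with rms width $\sigma$ along each axis. The lattice depth and on-site energy of Ref.~\cite{Weckesser} both correspond to $\sigma\approx0.13\ \mu$m. We use $0.15\ \mu$m, which weakens the limit.

Moving a Gaussian away from the origin lowers its weight in every centered ball, so $F_1\ge F_2\ge F_3\ge\cdots$. By Eq.~\eqref{eq:shift}, the differences $v_n-v_1$ then share one sign, and the smallest is $W=|v_2-v_1|$. The integrand of Eq.~\eqref{eq:shift} also has one sign, so dropping the region $s>R$ can only lower $W$. Thus
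\begin{equation}
W\ge\mu\,|\bar H^2|\int_0^R s\,(F_1-F_2)\,ds ,
\end{equation}
where $\bar H^2=8\pi G\bar\rho(R)/3$ and the average is weighted by $s(F_1-F_2)$.

For $R=1\ \mu$m, the $F_2$ term is less than $10^{-3}$ of the $F_1$ term. The latter obeys
\begin{align}
2\int_0^R sF_1\,ds&=\big\langle\max(R^2-r^2,0)\big\rangle_1\nonumber\\
&\ge R^2-d^2-3\sigma^2=0.367\ \mu{\rm m}^2 .
\end{align}
With $\mu=7.22\times10^{-26}$ kg and Eq.~\eqref{eq:H},
\begin{equation}
\frac Wh\ge259\ {\rm Hz}\times\frac{|\bar\rho(1\,\mu{\rm m})|}{(100\ {\rm MeV})^4}.
\label{eq:W}
\end{equation}
Most of the weight in $\bar\rho$ lies between $0.7$ and $1\ \mu$m. These are also the radii of the highest states used in Ref.~\cite{KPR}.

\subsection{The limit}

From the undressed run we take one fact: at some time, at least half of the pairs have separated.

This is a weak reading of the data, which follow the model of free hard-core bosons. In that model, at total quasimomentum $K$, the separation hops on a half-line with amplitude $2J\cos(K/2)$. The amplitude to remain adjacent is $2\mathcal J_1(z)/z$, where $\mathcal J_1$ is a Bessel function and $z=(4Jt/\hbar)\cos(K/2)$. Averaging its square over $K$ gives $q\approx0.7$ already at $t=\hbar/J$.

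By that time each atom has moved about two sites or less. Given the small tilt and the compensated disorder, we allow $\bar D\le J$. With $q\ge1/2$ and $J/h\le20$ Hz, Eq.~\eqref{eq:ineq} gives $W/h\le160$ Hz. Equation~\eqref{eq:W} then gives $\Lambda_{\rm UV}\le89$ MeV, or
\begin{equation}
\boxed{\,|\bar\rho(1\,\mu{\rm m})|\lesssim(90\ {\rm MeV})^4\,}
\label{eq:main}
\end{equation}
This is the main result of the paper. It lowers the limit of Ref.~\cite{KPR} by a factor of about $80$ in energy scale and $4\times10^7$ in density.

We infer $q$ from the reported behavior and have not reanalyzed the images, so Eq.~\eqref{eq:main} is a conservative threshold and not a confidence interval. It depends very little on the inputs. For example, the data are post-selected on detecting both atoms, which could make the observed fraction exceed $q$. Taking $q=1/4$ gives $95$ MeV, and even $q=1/10$ gives $107$ MeV. Tripling the allowance for $\bar D$ gives $94$ MeV.

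The lowest-band description would fail if $W$ approached the band gap of several kHz. A potential that large would decide the fate of the pair by itself, either holding the atoms in place or throwing them apart. In the experiment, adding $V_d/h\lesssim100$ Hz switches the pair between free and bound motion, so this regime does not apply.

\section{Vacuum-Induced Shifts of Weakly Bound Molecules}

The lattice pair says little about separations below $0.6\ \mu$m. Molecules reach further in, and they provide a test based on tabulated energies with error bars. In this section we assume in addition that $\rho_v$ vanishes beyond $1\ \mu$m, and we set $V=0$ there.

A weakly bound dimer of atoms of mass $m$ has binding energy $E=\hbar^2\kappa^2/m$ and radial wave function proportional to $e^{-\kappa r}$ \cite{Chin}. Thus $F(s)=1-e^{-2\kappa s}$, and to first order its binding energy is reduced by
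\begin{equation}
\langle V\rangle_\kappa=\mu\int_0^\infty H^2(s)\,s\,(1-e^{-2\kappa s})\,ds .
\end{equation}
The dissociated pair fills a trap state that extends $3\ \mu$m radially and $10\ \mu$m axially. Its shift is at the percent level in comparison, and we neglect it.

\begin{table}[b]
\caption{Binding energies of $^6$Li$_2$ and best-fit values from Ref.~\cite{Zurn}. Errors are the sums of statistical and systematic errors given there. The weights $w_i$ are those of Eq.~\eqref{eq:w}.}
\label{tab:li}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$B$ (G)&$E/h$ (Hz)&fit (Hz)&$\kappa$ ($\mu$m$^{-1}$)&$w_i$\\
\colrule
811.139&1803(25)&1828&1.036&1.765\\
801.115&4341(50)&4342&1.607&not used\\
781.057&14157(24)&14103&2.903&$-0.833$\\
720.965&127115(31)&127115&8.697&0.0677
\end{tabular}
\end{ruledtabular}
\end{table}

Part of the vacuum shift would have been absorbed by the published fit, and we must remove that part. Near the resonance the scattering length has the form
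\begin{equation}
a(B)\simeq A\,\frac{B-B_z}{B_0-B}.
\end{equation}
The zero crossing $B_z=527.5(2)$ G is measured separately \cite{Du}, which leaves $A$ and $B_0$ as the two free parameters.

Changing $A$ multiplies $1/a$ by a constant. Changing $B_0$ adds to $1/a$ a multiple of
\begin{equation}
\frac{1}{B-B_z}=\frac{1+A/a}{B_0-B_z}.
\end{equation}
Since $\kappa\simeq1/a$ and $\delta E\propto\kappa\,\delta\kappa$, the residuals $\epsilon_i=E_i-E_i^{\rm fit}$ have expectation values
\begin{equation}
\epsilon_i=-\langle V\rangle_{\kappa_i}+c_1\kappa_i+c_2\kappa_i^2 ,
\end{equation}
with unknown $c_1$ and $c_2$.

We take the three most precise points and form $\Delta=\sum_iw_i\epsilon_i$, where
\begin{equation}
w_i=\prod_{j\ne i}\frac{\kappa_j}{\kappa_j-\kappa_i}.
\label{eq:w}
\end{equation}
These weights extrapolate a quadratic in $\kappa$ to $\kappa=0$. They sum to one and annihilate both $\kappa$ and $\kappa^2$, so
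\begin{gather}
\Delta=-\mu\int_0^\infty H^2(s)\,s\,\mathcal K(s)\,ds,\\
\mathcal K(s)=1-\sum_iw_ie^{-2\kappa_is}.
\end{gather}

The kernel $\mathcal K$ is the error made in extrapolating $e^{-2\kappa s}$ to $\kappa=0$. By the Lagrange remainder formula,
\begin{equation}
\mathcal K(s)=\tfrac43\,\kappa_1\kappa_2\kappa_3\,s^3e^{-2\xi s}>0
\end{equation}
for some $\xi$ between zero and the largest $\kappa_i$. Contributions from different distances therefore cannot cancel.

Keeping only $s<R$, and weighting $\bar\rho$ by $s\mathcal K(s)$, we find
\begin{equation}
\frac{|\Delta|}{h}\ge48.9\ {\rm Hz}\times g(R)\left(\frac{R}{1\,\mu{\rm m}}\right)^2\frac{|\bar\rho(R)|}{(100\ {\rm MeV})^4}.
\label{eq:Delta}
\end{equation}
Here $g(R)=(2/R^2)\int_0^Rs\mathcal K\,ds$. With $y_i=2\kappa_iR$ it equals
\begin{equation}
g(R)=\sum_iw_i\left[1-\frac{2}{y_i^2}\left(1-(1+y_i)e^{-y_i}\right)\right].
\end{equation}

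The three residuals are $-25$, $+54$ and $0$ Hz. Treating the total errors as independent gives
\begin{equation}
\Delta/h=-89\pm49\ {\rm Hz},
\end{equation}
so $|\Delta|/h<187$ Hz at two standard deviations.

Treating the systematic errors as fully correlated would reduce the uncertainty to $23$ Hz. The offset would then be significant, but it would lie inside the same interval. We do not read it as a signal. A density constant out to $1\ \mu$m would need $\Lambda_{\rm UV}=135$ MeV to produce it, which Eq.~\eqref{eq:main} excludes.

We have used first-order perturbation theory and a simplified $a(B)$, and have neglected the effective range and the final state. For $R\ge0.3\ \mu$m we estimate that each of these affects the signal by several percent at most. Moving $B_z$ by $1$ G, five times its error, changes $\Delta/h$ by $19$ Hz. To cover these effects we widen the bound to $|\Delta|/h<230$ Hz. Equation~\eqref{eq:Delta} then gives the limits in Table~\ref{tab:limits}.

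\begin{table}[t]
\caption{Upper limits on $|\bar\rho(R)|^{1/4}$, rounded up. The last column extends the limit of Ref.~\cite{KPR} to smaller $R$ with the scaling $\Lambda_{\rm UV}\propto1/n\propto R^{-1/2}$ used there.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Probe&$R$ ($\mu$m)&$g(R)$&Limit (GeV)&Rydberg (GeV)\\
\colrule
Rb pair&1.0&--&0.09&7\\
Li dimer&1.0&0.544&0.18&7\\
Li dimer&0.5&0.241&0.30&10\\
Li dimer&0.3&0.101&0.48&13
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Consequences for QCD and Effective Field Theory}

Through the trace anomaly, the gluon condensate contributes
\begin{equation}
\rho_{\rm QCD}\simeq-\frac9{32}\Big\langle\frac{\alpha_s}{\pi}G_{\mu\nu}G^{\mu\nu}\Big\rangle\simeq-(240\ {\rm MeV})^4
\end{equation}
for the standard value $0.012\ {\rm GeV}^4$ of the condensate \cite{SVZ}. This is about $10^{-6}$ of the Rydberg limit, but fifty times the limit in Eq.~\eqref{eq:main}. The light-quark mass term, of size $f_\pi^2m_\pi^2\simeq(113\ {\rm MeV})^4$, also exceeds our limit.

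Only the total VE is measured, and its division into parts depends on the renormalization scheme. What the data show is that a mechanism which removes the electroweak VE, while leaving a QCD-sized remainder to gravitate at a micron, is not enough.

The result also bears on proposed links between ultraviolet and infrared cutoffs. Following Cohen, Kaplan and Nelson \cite{CKN}, Ref.~\cite{KPR} considered an effective theory valid for
\begin{equation}
R<(M_P/\Lambda_{\rm UV})^\alpha\,\Lambda_{\rm UV}^{-1},
\end{equation}
with $\hbar=c=1$ and with $\alpha=1/2$ as an illustration. Suppose that the VE gravitating at each distance saturates this relation. Then $\Lambda_{\rm UV}^{1+\alpha}=M_P^\alpha/R$, and $\alpha=1/2$ gives $0.78$ GeV at one micron.

The Rydberg limit allows this, since it requires only $\alpha\lesssim0.58$. Equation~\eqref{eq:main} requires $\alpha\lesssim0.43$ and so excludes the saturated form of the example.

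\section{Conclusion}

Two rubidium atoms placed three quarters of a micron apart drift away from each other as if no force acted between them. Energy conservation turns this observation into the limit $|\rho_v|\lesssim(90\ {\rm MeV})^4$ on the VE that gravitates below a micron. Lithium dimers, through a different observable, also place the micron-scale limit below the standard gluon-condensate value. They improve on the Rydberg limit by more than five orders of magnitude in density down to $0.3\ \mu$m.

These limits concern a VE of one sign that acts on the separation of an isolated pair. We have not improved the limit below $0.3\ \mu$m.

The lattice data probably contain more information than we have used. They show a bound pair already at $V_d=2J$, whereas our inequality excludes only $W>8J$. A direct fit to the measured correlations might reach $W\sim J$, or about $50$ MeV, and shorter lattice spacings would carry the test to smaller distances.

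\end{document}
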